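\documentclass[reqno,a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lettertheorem}{Theorem}
\newtheorem{letterlemma}[lettertheorem]{Lemma}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\renewcommand{\theletterlemma}{\Alph{lettertheorem}}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\om}{\omega}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\nug}{\widehat{\nu}}

\begin{document}

\title[Hilbert-type operator and radial averages]
{Hilbert-type operator and radial averages: a short proof of a theorem
of Pel\'aez and de la Rosa}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Hilbert operator, averaging operator, Hardy space, Bergman space,
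doubling weight.}

\begin{abstract}
Pel\'aez and de la Rosa showed that a Muckenhoupt type condition decides when
the Hilbert-type operator $H_\omega$ of an upper doubling radial weight $\omega$
maps a Lebesgue space on $[0,1)$ boundedly into a Hardy, Dirichlet-type,
Hardy--Littlewood or weighted Bergman space. We give a short and elementary proof
of this theorem. After one integration by parts, $H_\omega(f)$ is dominated
pointwise by the modulus of the classical Hilbert kernel acting on the averages
$$g(x)=\frac{\int_x^1|f(t)|\,\omega(t)\,dt}{\int_x^1\omega(t)\,dt}.$$
Conversely, $H_\omega(f)$ dominates $g$ when $f\ge0$. All four cases thus reduce
to a single Hardy inequality. We also recover the results of the same authors on
$H^1$ and $H^\infty$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\D$ for the open unit disc, $\Hol(\D)$ for the holomorphic functions on
it, and
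$$M_p^p(r,F)=\frac1{2\pi}\int_{-\pi}^{\pi}|F(re^{i\theta})|^p\,d\theta .$$
By a radial weight we mean a nonnegative integrable function $\om$ on $[0,1)$
whose tail $\omg(r)=\int_r^1\om(t)\,dt$ is positive for every $r<1$. Its moments
are $\om_y=\int_0^1t^y\om(t)\,dt$, $y\ge0$. The class $\DD$ is formed by the
radial weights for which
\begin{equation}\label{eq:doubling}
\omg(r)\le C_0\,\omg\left(\frac{1+r}2\right),\quad 0\le r<1,
\end{equation}
with some constant $C_0$. Given $1\le p<\infty$ and a radial weight $\nu$, the
Hardy, Bergman, Dirichlet-type and Hardy--Littlewood norms of
$F(z)=\sum_{n\ge0}a_nz^n\in\Hol(\D)$ are
\begin{align*}
\|F\|_{H^p}^p&=\lim_{r\to1^-}M_p^p(r,F),\\
\|F\|_{A^p_\nu}^p&=2\int_0^1M_p^p(r,F)\,\nu(r)\,r\,dr,\\
\|F\|_{D^p_{p-1}}^p&=|F(0)|^p+2p\int_0^1M_p^p(r,F')(1-r^2)^{p-1}r\,dr,\\
\|F\|_{HL(p)}^p&=\sum_{n=0}^\infty(n+1)^{p-2}|a_n|^p .
\end{align*}
On the interval we use the spaces $L^p_{u,[0,1)}=L^p([0,1),u(t)\,dt)$. The
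exponent conjugate to $p$ is $p'$.

The space $A^2_\om$ has the reproducing kernels
$B^\om_\zeta(z)=\sum_{n\ge0}(\overline{\zeta}z)^n/(2\om_{2n+1})$. Pel\'aez and
de la Rosa \cite{PelRosa} introduced the integral operator with kernel
$\frac1z\int_0^zB^\om_t(\zeta)\,d\zeta$, that is,
\begin{equation}\label{eq:H}
H_\om(f)(z)=\int_0^1f(t)K(tz)\,\om(t)\,dt,\qquad
K(z)=\sum_{n=0}^\infty\frac{z^n}{2(n+1)\om_{2n+1}}.
\end{equation}
The integral exists for all $z\in\D$ exactly when $f\in L^1_{\om,[0,1)}$, and
boundedness of $H_\om$ on a space includes this requirement on its elements. For
$\om=1$ one has $K(z)=1/(1-z)$, and $H_\om$ is the classical Hilbert operator.

The principal result of \cite{PelRosa} is stated there in two parts, as
Theorems~3 and~4. Together they read as follows.

\begin{lettertheorem}\label{th:main}
Suppose that $1<p<\infty$, that $\om\in\DD$ and that $\nu$ is any radial weight.
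Let $(X,u)$ be one of the pairs
\begin{equation}\label{eq:pairs}
(H^p,1),\qquad (D^p_{p-1},1),\qquad (HL(p),1),\qquad (A^p_\nu,\nug).
\end{equation}
In order that $H_\om:L^p_{u,[0,1)}\to X$ be bounded, it is necessary and
sufficient that
\begin{equation}\label{eq:m}
m=\sup_{0<r<1}\left(1+\int_0^r\frac{u(t)}{\omg(t)^p}\,dt\right)^{\frac1p}
\left(\int_r^1\left(\frac{\om(t)}{u(t)^{1/p}}\right)^{p'}dt\right)^{\frac1{p'}}
<\infty .
\end{equation}
Under this condition $H_\om$ is also bounded on $H^p$ if $u=1$, and on $A^p_\nu$
if $u=\nug$.
\end{lettertheorem}

The case $\om=1$, $X=A^p_\nu$, with $\nu$ regular, goes back to Pel\'aez and
R\"atty\"a \cite[Theorem~2]{PelRathg}. The proof of Theorem~\ref{th:main} in
\cite{PelRosa} passes to $H_\om(f)'$ by a mixed norm embedding from
\cite{MatPav}, and then inserts the estimates of \cite[Theorem~1]{PelRatproj} for
the integral means of Bergman kernels. Two weighted Hardy inequalities result,
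and a separate argument shows that the condition for one implies the condition
for the other. The space $HL(p)$ calls in addition for a decomposition norm, a
multiplier lemma based on the M.~Riesz theorem, and the inclusions among $H^p$,
$D^p_{p-1}$ and $HL(p)$.

Merch\'an, Pel\'aez and de la Rosa \cite{MPR} later characterized the boundedness
of $H_\om$ on $H^p$. They obtained the case $u=1$ of Theorem~\ref{th:main} again,
together with the necessity of $\om\in\DD$, by a method which also rests on
integral means of kernels and on decomposition norms. Recently Pennanen,
R\"atty\"a, Wang and Wu \cite{PRWW} found sharp pointwise bounds for the Bergman
kernels of weights in $\DD$; see also Li and Wang \cite{LiWang}. These bounds
give a new route to the integral means, and so to one of the ingredients listed
above.

Our proof keeps one Hardy inequality from that list and dispenses with the rest.
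It compares $H_\om$ with the radial averaging operator
$$T_\om(f)(x)=\frac1{\omg(x)}\int_x^1f(t)\,\om(t)\,dt,\quad 0\le x<1,$$
which has been studied in its own right by Korhonen, Pel\'aez and R\"atty\"a
\cite{KPR}.

\begin{theorem}\label{th:average}
Let $1<p<\infty$, $\om\in\DD$, and let $(X,u)$ be as in \eqref{eq:pairs}. If
$f\in L^1_{\om,[0,1)}$ and $g=T_\om(|f|)$, then
\begin{equation}\label{eq:average}
\|H_\om(f)\|_X^p\lesssim g(0)^p+\int_0^1g(x)^pu(x)\,dx .
\end{equation}
If $f\ge0$, the reverse inequality holds as well.
\end{theorem}

Theorem~\ref{th:main} follows at once, because \eqref{eq:m} is Muckenhoupt's
condition \cite{Muck} for the right-hand side of \eqref{eq:average} to be
controlled by $\int_0^1|f|^pu$.

The idea behind Theorem~\ref{th:average} is to integrate by parts in the variable
$t$ of \eqref{eq:H}. This replaces $f\om$ by $\omg\,T_\om(f)$, and $K$ by $K'$.
The Taylor coefficients of $K'$ increase for every radial weight, so
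$|(1-z)K'(z)|$ is largest on the positive axis, where doubling bounds it by a
multiple of $1/\omg$. The two occurrences of $\omg$ cancel, and what is left is
$$|H_\om(f)(z)|\lesssim g(0)+\int_0^1\frac{g(t|z|)}{|1-tz|}\,dt .$$
The kernel no longer involves the weight, and Hilbert's inequality applies on
each circle $|z|=r$. Since only the values of $g$ on $[0,r]$ appear, the result
can be integrated against an arbitrary $\nu$.

The classical inequalities of Hilbert and of Fej\'er--Riesz are the only results
quoted without proof on the way to Theorem~\ref{th:main}. As is customary,
statements labelled by letters are known. Multiplication by $1-z$ is the old
device of the Enestr\"om--Kakeya theorem, and the kernel bound it gives is cruder
than those of \cite{PRWW}. Our lower bounds follow \cite{PelRosa} in using
positivity and restricting to the radius. That $H_\om(f)$, $f\ge0$, has
comparable norms in $H^p$, $D^p_{p-1}$ and $HL(p)$ is \cite[Lemma~8]{PelRosa}.
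The contribution of this note is the pointwise reduction to $T_\om$ and the
shorter proof that it yields.

The other two theorems announced in \cite{PelRosa}, Theorems~2 and~1 there,
concern $p=1$ and $p=\infty$. Here $H^\infty$ is the space of bounded functions
in $\Hol(\D)$, and $\B$ is the Bloch space, normed by
$|F(0)|+\sup_{z\in\D}(1-|z|^2)|F'(z)|$.

\begin{lettertheorem}\label{th:endpoints}
Let $\om$ be a radial weight, and define a measure on $[0,1)$ by
$d\mu_\om(t)=\om(t)\bigl(1+\int_0^t\frac{ds}{\omg(s)}\bigr)\,dt$.
\begin{itemize}
\item[(a)] For $\om\in\DD$, each of these properties implies the other two:
\begin{itemize}
\item[(i)] $H_\om$ is bounded on $H^1$;
\item[(ii)] $\int_0^1|f|\,d\mu_\om\lesssim\|f\|_{H^1}$ for $f\in H^1$;
\item[(iii)] $\mu_\om([a,1))\lesssim1-a$ for $0\le a<1$.
\end{itemize}
\item[(b)] $H_\om$ maps $H^\infty$ boundedly into $\B$ precisely when
$\om\in\DD$.
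\end{itemize}
\end{lettertheorem}

Section~\ref{sec:pointwise} contains the pointwise estimates, and
Section~\ref{sec:main} derives Theorems~\ref{th:average} and~\ref{th:main} from
them. In Section~\ref{sec:endpoints}, which is not needed for those two theorems,
we prove Theorem~\ref{th:endpoints}. Section~\ref{sec:fc} records some
by-products.

Throughout, $a\lesssim b$ and $b\gtrsim a$ mean that $a\le Cb$, where $C$ depends
at most on the weights and exponents involved. When both $a\lesssim b$ and
$b\lesssim a$ hold we write $a\asymp b$.

\section{Pointwise estimates of kernels and of the operator}\label{sec:pointwise}

Every radial weight satisfies
\begin{equation}\label{eq:cheb}
x^y\,\omg(x)\le\om_y,\quad 0\le x<1,\quad y\ge0,
\end{equation}
and in particular $K\in\Hol(\D)$. Doubling will enter only through the following
standard facts \cite[Lemma~2.1]{PelSum}, whose proof we include.

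\begin{letterlemma}\label{le:moments}
If $\om\in\DD$, then $\om_y\lesssim\omg(1-\frac1y)$ for $y\ge1$, and
$\om_y\lesssim\om_{2y+1}$ for $y\ge0$.
\end{letterlemma}

\begin{proof}
Let $y\ge1$ and $E_j=\{t\in[0,1):y(1-t)\le2^j\}$, $j\ge0$. The interval $E_j$
contains the right half of $E_{j+1}$, so $\int_{E_j}\om\le C_0^j\,\omg(1-\frac1y)$
by \eqref{eq:doubling}. Outside $E_j$ we have $t^y\le e^{-2^j}$. Hence
$$\om_y\le\omg\Bigl(1-\frac1y\Bigr)
\Bigl(1+\sum_{j=0}^\infty C_0^{j+1}e^{-2^j}\Bigr),$$
which is the first claim. Since $(1-\frac1{2y})^y\ge\frac12$, it follows from
\eqref{eq:doubling} and \eqref{eq:cheb} that
$\om_y\lesssim\omg(1-\frac1{2y})\le8\om_{3y}\le8\om_{2y+1}$. For $y<1$ we simply
have $\om_y/\om_{2y+1}\le\om_0/\om_3$.
\end{proof}

Put
$$c_n=\frac{n+1}{2(n+2)\om_{2n+3}},\qquad
G_j(z)=\sum_{n=0}^\infty(n+1)^jc_nz^n,\quad j=0,1,$$
so that $G_0=K'$ and $G_1=(zG_0)'$. The sequence $\{c_n\}$ increases, because the
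moments decrease. If $\om\in\DD$, then
$x^{n/2}\omg(x)\le\om_{n/2}\lesssim\om_{n+1}\lesssim\om_{2n+3}$, that is,
\begin{equation}\label{eq:cn}
c_nx^{n/2}\lesssim\frac1{\omg(x)},\quad 0\le x<1,\quad n\ge0 .
\end{equation}

\begin{lemma}\label{le:kernel}
If $\om\in\DD$ and $j\in\{0,1\}$, then
$$|G_j(z)|\lesssim\frac1{|1-z|\,(1-|z|)^j\,\omg(|z|)},\quad z\in\D .$$
\end{lemma}

\begin{proof}
The coefficients of $G_j$ are positive and increasing, so those of $(1-z)G_j(z)$
are nonnegative. With $x=|z|$, this and \eqref{eq:cn} give
\[
|(1-z)G_j(z)|\le(1-x)G_j(x)
\lesssim\frac{1-x}{\omg(x)}\sum_{n=0}^\infty(n+1)^jx^{n/2}
\le\frac4{(1-x)^j\,\omg(x)}.\qedhere
\]
\end{proof}

From now on, given $f\in L^1_{\om,[0,1)}$, we write $g=T_\om(|f|)$ and
\begin{equation}\label{eq:an}
F(z)=H_\om(f)(z)=\sum_{n=0}^\infty a_nz^n,\qquad
a_n=\frac{\int_0^1t^nf(t)\,\om(t)\,dt}{2(n+1)\om_{2n+1}} .
\end{equation}

\begin{lemma}\label{le:upper}
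Let $\om\in\DD$ and $f\in L^1_{\om,[0,1)}$. For $|z|=r<1$ and $n\ge0$,
\begin{align}
|F(z)|&\lesssim g(0)+\int_0^1\frac{g(rt)}{|1-tz|}\,dt,\label{eq:u1}\\
|F'(z)|&\lesssim\int_0^1\frac{g(t)}{(1-rt)\,|1-tz|}\,dt,\label{eq:u2}\\
|a_{n+1}|&\lesssim\int_0^1t^{n/2}g(t)\,dt.\label{eq:u3}
\end{align}
\end{lemma}

\begin{proof}
Let $\Phi(t)=\int_t^1f(s)\om(s)\,ds$. Since $K(sz)=K(0)+z\int_0^sG_0(tz)\,dt$,
Fubini's theorem gives
\begin{equation}\label{eq:parts}
F(z)=F(0)+z\int_0^1G_0(tz)\Phi(t)\,dt,\qquad
F'(z)=\int_0^1G_1(tz)\Phi(t)\,dt,
\end{equation}
and hence $a_{n+1}=c_n\int_0^1t^n\Phi(t)\,dt$. Clearly $|F(0)|\lesssim g(0)$ and
\begin{equation}\label{eq:Phi}
|\Phi(t)|\le\int_{rt}^1|f(s)|\,\om(s)\,ds=g(rt)\,\omg(rt),
\end{equation}
so \eqref{eq:u1} follows from Lemma~\ref{le:kernel}. We also have
$|\Phi(t)|\le g(t)\omg(t)\le g(t)\omg(rt)$. Together with Lemma~\ref{le:kernel}
this gives \eqref{eq:u2}, and together with \eqref{eq:cn} it gives \eqref{eq:u3}.
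\end{proof}

For the opposite direction, split $[0,1)$ into the intervals
$I_N=\bigl[\frac N{N+1},\frac{N+1}{N+2}\bigr)$, $N\ge0$.

\begin{lemma}\label{le:lower}
Let $\om\in\DD$ and $0\le f\in L^1_{\om,[0,1)}$. For $N\ge0$ and $x\in I_N$,
$$g(x)\lesssim F(x),\qquad g(x)\lesssim F(0)+(1-x)F'(x),\qquad
g(x)\lesssim(N+1)a_N .$$
\end{lemma}

\begin{proof}
Let $N\le n\le2N$. Then $x^{2n}\ge e^{-4}$ (with $0^0=1$), and
Lemma~\ref{le:moments} shows that
$\om_{2n+1}\lesssim\om_{4n+3}\le\om_{N+2}\lesssim\omg(x)$. Restricting the
integral in \eqref{eq:an} to $[x,1)$, we get
$$(n+1)a_nx^n\ge\frac{x^{2n}\,\omg(x)}{2\om_{2n+1}}\,g(x)\gtrsim g(x),
\quad N\le n\le2N .$$
The case $n=N$ gives the third assertion. All the coefficients of $F$ are
nonnegative, so dividing by $n+1\le2(N+1)$ and adding the $N+1$ inequalities
gives the first. If $N\ge1$, adding them without dividing gives
$F'(x)\gtrsim(N+1)g(x)\gtrsim g(x)/(1-x)$, and so the second. If $N=0$, the
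second assertion follows from the third.
\end{proof}

\section{Hilbert-type operators from Lebesgue to Hardy and Bergman spaces}
\label{sec:main}

These are the two classical results that we quote; see \cite[Theorem~316]{HLP}
and \cite[Theorem~3.13]{Duren}.

\begin{letterlemma}\label{le:classical}
{\rm(a) (Hilbert)} For a measurable $h\ge0$ on $[0,1)$, let
$$Sh(y)=\int_0^1\frac{h(t)}{1-t+y}\,dt,\quad y>0 .$$
If $1<p<\infty$, then
$\int_0^\infty Sh(y)^p\,dy\le\bigl(\frac{\pi}{\sin(\pi/p)}\bigr)^p
\int_0^1h(t)^p\,dt$.

{\rm(b) (Fej\'er--Riesz)} If $h\in\Hol(\D)$, $1\le p<\infty$ and $0<r<1$, then
$\int_0^r|h(x)|^p\,dx\le\pi rM_p^p(r,h)$.
\end{letterlemma}

Letting $r\to1^-$ in (b), or integrating it against $\nu(r)\,dr$, we obtain
\begin{equation}\label{eq:FR}
\int_0^1|h(x)|^p\,dx\le\pi\|h\|_{H^p}^p,\qquad
\int_0^1|h(x)|^p\,\nug(x)\,dx\le\frac\pi2\|h\|_{A^p_\nu}^p .
\end{equation}
We will also use that $|1-se^{i\theta}|\asymp1-s+|\theta|$ for $0\le s<1$ and
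$|\theta|\le\pi$, and the immediate consequence
\begin{equation}\label{eq:cauchy}
\left(\int_{-\pi}^\pi\frac{d\theta}{|1-se^{i\theta}|^q}\right)^{\frac1q}
\lesssim(1-s)^{-\frac1{q'}},\quad 1<q<\infty .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:average}]
Note that $|F(0)|\lesssim g(0)$, and that $F(0)\asymp g(0)$ if $f\ge0$.

\emph{The spaces $H^p$ and $A^p_\nu$.} Let $0<r<1$ and $g_r(t)=g(rt)$. Since
$|1-tre^{i\theta}|\gtrsim1-t+|\theta|$, estimate \eqref{eq:u1} gives
$|F(re^{i\theta})|\lesssim g(0)+Sg_r(|\theta|)$ for $0<|\theta|\le\pi$. By
Hilbert's inequality,
\begin{equation}\label{eq:means}
M_p^p(r,F)\lesssim g(0)^p+\frac1r\int_0^rg(x)^p\,dx .
\end{equation}
If $f\ge0$, then $g\lesssim F$ on $[0,1)$ by Lemma~\ref{le:lower}, so the
Fej\'er--Riesz inequality and $F(0)\le M_p(r,F)$ give the reverse of
\eqref{eq:means}. Now let $r\to1^-$ to settle the case $X=H^p$, and integrate
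against $2r\nu(r)\,dr$ to settle the case $X=A^p_\nu$.

\emph{The space $D^p_{p-1}$.} For $1<q<\infty$, \eqref{eq:u2}, Minkowski's
inequality and \eqref{eq:cauchy} yield
\begin{equation}\label{eq:derivative}
(1-r)^{\frac1{q'}}M_q(r,F')
\lesssim\int_0^1\left(\frac{1-r}{1-rt}\right)^{\frac1{q'}}\frac{g(t)}{1-rt}\,dt
\le2\,Sg(1-r).
\end{equation}
With $q=p$, Hilbert's inequality turns this into \eqref{eq:average}. If $f\ge0$,
then Lemma~\ref{le:lower}, followed by \eqref{eq:FR} with $h=F'$ and
$\nu(r)=(1-r)^{p-1}$, gives
$$\int_0^1g(x)^p\,dx\lesssim F(0)^p+\int_0^1F'(x)^p(1-x)^p\,dx
\lesssim\|F\|_{D^p_{p-1}}^p .$$

\emph{The space $HL(p)$.} Since $t^{n/2}\bigl(1+(n+1)(1-t)\bigr)\le3$ for
$n\ge0$, estimate \eqref{eq:u3} gives $n|a_n|\lesssim Sg(1/n)$ for $n\ge1$. The
function $Sg$ is nonincreasing, and therefore
$$\sum_{n=1}^\infty(n+1)^{p-2}|a_n|^p
\lesssim\sum_{n=1}^\infty\frac{Sg(1/n)^p}{n(n+1)}
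\le\int_0^1Sg(y)^p\,dy\lesssim\int_0^1g(x)^p\,dx .$$
If $f\ge0$, Lemma~\ref{le:lower} gives $\int_{I_N}g^p\lesssim(N+1)^{p-2}a_N^p$,
and we sum over $N$.
\end{proof}

What remains is Hardy's inequality with weights, in the form due to Muckenhoupt
\cite{Muck}. We recall the usual proof, in order to display the point mass that
accounts for the summand $1$ in \eqref{eq:m}.

\begin{letterlemma}\label{le:hardy}
Let $1<p<\infty$, let $\om$ be a radial weight, and let $u$ be positive and
continuous on $[0,1)$. Put $d\sigma=d\delta_0+u(x)\,\omg(x)^{-p}\,dx$, where
$\delta_0$ is the unit mass at $0$. The least $C\in[0,\infty]$ such that
\begin{equation}\label{eq:hardy}
\int_{[0,1)}\left(\int_x^1f\om\right)^pd\sigma(x)\le C\int_0^1f^pu,
\qquad 0\le f\in L^p_{u,[0,1)},
\end{equation}
satisfies $m^p\le C\le p(p')^{p-1}m^p$, with $m$ the supremum in \eqref{eq:m}.
\end{letterlemma}

\begin{proof}
Write $w=\om^{p'}u^{1-p'}$, $U(r)=\sigma([0,r])$ and $V(r)=\int_r^1w>0$, so that
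$m=\sup_{0\le r<1}U(r)^{1/p}V(r)^{1/p'}$. Suppose that $m<\infty$. Then
$\int_x^1wV^{-1/p}=p'V(x)^{1/p'}\le p'm\,U(x)^{-1/p}$, and H\"older's inequality
gives
$$\left(\int_x^1f\om\right)^p
\le\left(\int_x^1wV^{-\frac1p}\right)^{p-1}\int_x^1f^puV^{\frac1{p'}}
\le\frac{(p'm)^{p-1}}{U(x)^{1/p'}}\int_x^1f^puV^{\frac1{p'}} .$$
Integrate with respect to $\sigma$ and change the order of integration. Since
$$\int_{[0,t]}U^{-\frac1{p'}}\,d\sigma=1+p\bigl(U(t)^{\frac1p}-1\bigr)
\le pm\,V(t)^{-\frac1{p'}},$$
the upper bound for $C$ follows.

Conversely, let $f_k=\min\{k,(\om/u)^{p'-1}\}\chi_{[r,1)}$ and
$J_k=\int_r^1f_k\om\in(0,\infty)$, $k\ge1$. As $f_k^pu\le f_k\om$, inequality
\eqref{eq:hardy} implies $U(r)J_k^p\le CJ_k$. But $J_k$ increases to $V(r)$, so
$U(r)V(r)^{p-1}\le C$ for every $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
With $g=T_\om(|f|)$ we have
$$g(0)^p+\int_0^1g^pu\asymp\int_{[0,1)}\left(\int_x^1|f|\om\right)^pd\sigma(x).$$
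Moreover, because of the mass at $0$, \eqref{eq:hardy} with a finite $C$ forces
$L^p_{u,[0,1)}\subset L^1_{\om,[0,1)}$. By Theorem~\ref{th:average}, then,
$H_\om:L^p_{u,[0,1)}\to X$ is bounded if and only if \eqref{eq:hardy} holds with
a finite $C$. By Lemma~\ref{le:hardy} this means that $m<\infty$. The last
sentence of the theorem follows from \eqref{eq:FR}.
\end{proof}

\section{Hilbert-type operators on \texorpdfstring{$H^1$ and $H^\infty$}{H1 and
H-infinity}}\label{sec:endpoints}

For $p=1$ Hilbert's inequality fails, but \eqref{eq:parts} still leads to the
analogue of Theorem~\ref{th:average} if Parseval's identity takes the place of
Lemma~\ref{le:kernel}.

\begin{lemma}\label{le:H1}
Let $\om\in\DD$ and $f\in L^1_{\om,[0,1)}$. Then
$\|H_\om(f)\|_{H^1}\lesssim\int_0^1|f|\,d\mu_\om$, and the reverse inequality
holds if $f\ge0$.
\end{lemma}

\begin{proof}
By Fubini's theorem, $\int_0^1|f|\,d\mu_\om\asymp g(0)+\int_0^1g$. So the reverse
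inequality follows from Lemma~\ref{le:lower} and \eqref{eq:FR}.

For the direct one, let $n\ge1$. Since $t^{n+1}(1-t^2)\le2/n$,
Lemma~\ref{le:moments} gives
$\om_{2n+1}-\om_{2n+3}\le2\om_n/n\lesssim\om_{2n+1}/n$. Hence
$$0\le1-\frac{c_{n-1}}{c_n}
=1-\left(1-\frac1{(n+1)^2}\right)\frac{\om_{2n+3}}{\om_{2n+1}}\lesssim\frac1n .$$
The $n$th coefficient of $(1-z)G_1(z)$, which is $c_n+n(c_n-c_{n-1})$ for $n\ge1$
and $c_0$ for $n=0$, is therefore comparable to $c_n$. By the Cauchy--Schwarz
inequality, Parseval's identity and \eqref{eq:cn},
$$M_1(s,G_1)^2\lesssim\frac1{1-s^2}\sum_{n=0}^\infty c_n^2s^{2n}
\lesssim\frac1{(1-s)^2\,\omg(s)^2},\quad 0\le s<1 .$$
Now \eqref{eq:parts} and \eqref{eq:Phi} give
$rM_1(r,F')\lesssim\int_0^r\frac{g(s)}{1-s}\,ds$. Since $M_1(r,F')$ is
nondecreasing in $r$,
\begin{align*}
\|F\|_{H^1}&\le|F(0)|+\int_0^1M_1(r,F')\,dr\\
&\le|F(0)|+2\int_0^1rM_1(r,F')\,dr\lesssim g(0)+\int_0^1g(s)\,ds.\qedhere
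\end{align*}
\end{proof}

The test functions below are those of \cite{PelRosa}. In part (b) we claim no
simplification. The argument is essentially the original one, followed by the
standard passage from moments to tails (see \cite[Section~2]{LiWang}), and is
given for completeness.

\begin{proof}[Proof of Theorem~\ref{th:endpoints}]
(a) Lemma~\ref{le:H1} shows that (ii) implies (i). The function
$f_a(z)=(1-a^2)/(1-az)^2$ has norm one in $H^1$, is positive on $[0,1)$, and is
at least $1/(1-a^2)$ on $[a,1)$. So the same lemma shows that (i) implies (iii).
If (iii) holds, then $\mu_\om$ is finite and
$$\int_0^1t^n\,d\mu_\om(t)=n\int_0^1t^{n-1}\mu_\om([t,1))\,dt
\lesssim\frac1{n+1},\quad n\ge1 .$$
Thus (ii) follows from Hardy's inequality
$\sum_{n\ge0}|b_n|/(n+1)\le\pi\|f\|_{H^1}$ for $f(z)=\sum_{n\ge0}b_nz^n$
\cite[Section~3.6]{Duren}.

(b) If $\om\in\DD$, then \eqref{eq:an} and Lemma~\ref{le:moments} give
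$(n+1)|a_n|\lesssim\|f\|_{H^\infty}$, whence
$\|F\|_{\B}\lesssim\|f\|_{H^\infty}$.

Conversely, let $F=H_\om(1)\in\B$ and $N\ge1$. Keeping only the terms
$na_nx^{n-1}$ with $2N\le n\le3N$ in the series of $F'(x)$, we find
$$N\,\frac{\om_{3N}}{\om_{4N}}\lesssim F'\Bigl(1-\frac1{2N}\Bigr)\lesssim N .$$
So $\om_{3N}\le A\om_{4N}$ for some $A\ge1$ independent of $N$. Given
$r\in[\frac12,1)$, let $\rho=\frac{1+r}2$ and
$N=\lceil\log(2A)/(1-\rho)\rceil$. Then
$$\om_{4N}\le\rho^N\om_{3N}+\omg(\rho)\le\tfrac12\om_{4N}+\omg(\rho),$$
and \eqref{eq:cheb} yields $r^{4N}\omg(r)\le2\omg(\rho)$. Since
$r^{4N}\ge e^{-8N(1-r)}\gtrsim1$, this is \eqref{eq:doubling} for $r\ge\frac12$.
For $r<\frac12$ it holds with the constant $\omg(0)/\omg(\frac34)$.
\end{proof}

\section{Further comments}\label{sec:fc}

Theorem~\ref{th:average} and Lemma~\ref{le:hardy} show that the norm of
$H_\om:L^p_{u,[0,1)}\to X$ is comparable to $m$. Moreover, our upper bounds
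depend only on $|f|$ and our test functions are nonnegative on $[0,1)$. The
proofs therefore apply without change to the sublinear operator
$f\mapsto H_\om(|f|)$, which is also considered in \cite{PelRosa}.

Finally, \cite[Theorem~10]{PelRosa} extends the case $u=1$ of
Theorem~\ref{th:main} to the spaces $X$ with norm given by
$$\|F\|_X^p=|F(0)|^p+\int_0^1M_q^p(r,F')(1-r)^{\frac p{q'}}\,dr,
\quad 1<q<\infty .$$
Theorem~\ref{th:average} holds for these spaces too, so the extension is covered
by the same proof. Indeed, the upper bound is \eqref{eq:derivative} followed by
Hilbert's inequality. For the lower bound, Cauchy's formula on the circle of
radius $\rho=\frac{1+x}2$, H\"older's inequality and \eqref{eq:cauchy} give
$(1-x)|F'(x)|\lesssim(1-\rho)^{1/q'}M_q(\rho,F')$. It remains to insert this in
the second estimate of Lemma~\ref{le:lower}, take $p$th powers and integrate.

\end{document}
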